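\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Monotonicity of eigenvalue gaps]
{Monotonicity of eigenvalue gaps of anharmonic oscillators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the eigenvalues $E_0<E_1<\cdots$ of $-y''+V(x)y=Ey$ on the real line, where $V$ is even and convex.
Correlation inequalities of Ellis, Monroe and Newman order the first two gaps when $V'$ is concave (a soft spring)
or convex (a hard spring) on $(0,\infty)$. We decide whether this ordering extends to all the gaps $E_{n+1}-E_n$.
For soft springs it does: the gaps strictly decrease unless $V$ is quadratic. For hard springs it does not, and it
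can fail already at the third gap. For the quartic oscillators $\kappa x^2+\lambda x^4$, with $\kappa\geq0$ and
$\lambda>0$, we prove that the gaps nevertheless strictly increase at every level.
\end{abstract}

\maketitle

\section{\bf Introduction and results}\label{intro}

The energy levels of a harmonic oscillator are equally spaced. This paper concerns the way in which the spacing
changes from one level to the next when the restoring force is not linear. Our main tool is an exact formula for
the difference of two consecutive gaps (see Theorem \ref{formula}), which holds at every level and involves no
small parameter.

Consider the eigenvalue problem
\begin{equation}\label{problem}
-y''(x)+V(x)y(x)=Ey(x),\qquad y\in L^2(\R),
\end{equation}
where $V:\R\to\R$ is even, convex and not constant. Let $E_0<E_1<\cdots$ be its eigenvalues, and write
\[
\Delta_n=E_{n+1}-E_n,\qquad n\geq0.
\]
We call $V$ a {\it soft spring} if $V\in C^1(0,\infty)$ and $V'$ is concave on $(0,\infty)$. A corner at $x=0$ is
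allowed. Examples are $|x|^\alpha$ with $1\leq\alpha\leq2$, $\sqrt{1+x^2}$, $\log\cosh x$, and their positive linear
combinations. We call $V$ a {\it hard spring} if $V\in C^1(\R)$ and $V'$ is convex on $(0,\infty)$. The potentials
$V(0)+kx^2$, $k>0$, are called {\it harmonic}.

In classical mechanics the frequency of a soft spring decreases with the energy, and that of a hard spring
increases. Ellis, Monroe and Newman \cite{EMN} proved a quantum counterpart in 1976. They deduced from the GHS
inequality of statistical mechanics that
\begin{equation}\label{EMN_ineq}
\Delta_1\geq\Delta_0\quad\text{for hard springs}.
\end{equation}
Ellis and Newman \cite{EN} then obtained from reversed correlation inequalities that
\begin{equation}\label{EN_ineq}
\Delta_1\leq\Delta_0\quad\text{for soft springs}.
\end{equation}
These works left open the question whether a concave or convex force orders {\it all} the gaps. (Inequality
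\eqref{EMN_ineq} does not need convexity of $V$. For the higher gaps one has to exclude double wells, whose low
eigenvalues come in close pairs.)

The Bohr--Sommerfeld formula with its usual error $O(1/n)$ \cite{Tit} does not answer the question even for large
$n$. It determines $E_n$ up to $O(\Delta_n/n)$, which for power potentials is the expected size of
$\Delta_n-\Delta_{n-1}$. For a fixed polynomial potential there are complete expansions \cite{HR}, but these
apply only beyond an unspecified index.

Our main result answers the question for soft springs.

\begin{theorem}\label{soft}
If $V$ is a soft spring that is not harmonic, then
\[
\Delta_0>\Delta_1>\Delta_2>\cdots.
\]
\end{theorem}

For hard springs the answer is negative, and the symmetry between \eqref{EMN_ineq} and \eqref{EN_ineq} is lost at
the very next level.

\begin{theorem}\label{hard}
For every $n_0\geq2$ there is a real analytic even potential $V$, with $V''>0$ on $\R$ and $V'''>0$ on $(0,\infty)$,
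such that $\Delta_n<\Delta_{n-1}$ for all even $n$ with $2\leq n\leq n_0$.
\end{theorem}

Increase of the gaps therefore depends on finer properties of the potential. We establish it for the most studied
hard springs, at all levels and all couplings.

\begin{theorem}\label{quartic}
If $V(x)=\kappa x^2+\lambda x^4$ with $\kappa\geq0$ and $\lambda>0$, then
\[
\Delta_0<\Delta_1<\Delta_2<\cdots.
\]
\end{theorem}

We know of no earlier result that orders all the gaps of \eqref{problem} for soft springs or for the quartic family.
We do not characterize the hard springs whose gaps increase. In particular, $|x|^\alpha$ with $\alpha>2$,
$\alpha\neq4$, is not covered.

Section \ref{conseq} records two consequences of the theorems. In Section \ref{wronsk} we study the Wronskian of
two consecutive eigenfunctions, and in Section \ref{diff} we derive the formula for $\Delta_{n-1}-\Delta_n$. The
integrand in that formula oscillates. Section \ref{tails} contains the inequalities that control the oscillation
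for soft springs. The three theorems are proved in Sections \ref{pf_soft}, \ref{pf_hard} and \ref{pf_quartic}, and
some elementary estimates are deferred to the Appendix.

A related question arises for the $s$-wave levels of a central potential, which correspond to
$E_1,E_3,E_5,\dots$ only. A perturbative criterion for their spacing, and a conjecture, are described in Martin's
survey \cite{Martin}. Here we must compare levels of opposite parity, and parity is what causes the failure in
Theorem \ref{hard}. For the lowest gap of convex potentials see \cite{AC,Lavine}, and for background on the quartic
oscillator see \cite{Simon}.

\section{\bf Two spectral consequences}\label{conseq}

The first consequence compares eigenvalues that need not be neighbors.

\begin{corollary}
Let $V$ be a soft spring that is not harmonic. Then
\[
\frac{E_k-E_j}{k-j}>\frac{E_\ell-E_k}{\ell-k}\qquad\text{for }0\leq j<k<\ell.
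\]
In particular, $E_n<E_0+n\Delta_0$ for $n\geq2$. Both inequalities are reversed for the potentials of Theorem
\ref{quartic}.
\end{corollary}
\begin{proof}
The two quotients are the averages of $\Delta_j,\dots,\Delta_{k-1}$ and of $\Delta_k,\dots,\Delta_{\ell-1}$. Apply
Theorems \ref{soft} and \ref{quartic}.
\end{proof}

The second is an inverse result. It shows, for instance, that three consecutive equally spaced levels identify the
harmonic oscillator among all soft springs.

\begin{corollary}
If $V$ is a soft spring and $\Delta_j=\Delta_k$ for some $j\neq k$, then
\[
V(x)=\tfrac14\Delta_j^2\,x^2+E_j-\left(j+\tfrac12\right)\Delta_j.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{soft}, $V$ is harmonic. Its coefficients are then determined by $E_j$ and $\Delta_j$.
\end{proof}

\section{\bf The Wronskian of consecutive eigenfunctions}\label{wronsk}

In this section and the next, $V$ is either a soft spring or $x^4+\kappa x^2$ with $\kappa\geq0$. We work on
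$[0,\infty)$ unless otherwise stated, and $V'(0)$ means $V'(0+)$. In both cases $V'$ is nonnegative, nondecreasing and
locally absolutely continuous on $[0,\infty)$, and $V''$ has at most polynomial growth at infinity. Identities
involving $V''$ hold almost everywhere.

We call a function {\it negligible} if it is $O(e^{-Kx})$ as $x\to+\infty$ for every $K$. Let $\psi_n$ be a real
eigenfunction for $E_n$ that is positive near $+\infty$. It has parity $(-1)^n$ and exactly $n$ real zeros, and
$\psi_n$, $\psi_n'$ are negligible. For $w=\psi_k$ put
\[
N_w(x)=\int_x^\infty w^2\,dt,\qquad S_w=w'^2-(V-E_k)w^2 .
\]
The function $S_w$ is of the kind used in Sonin's classical method. Since $S_w'=-V'w^2$,
\begin{equation}\label{S_ineq}
S_w(x)=\int_x^\infty V'w^2\,dt>0\qquad\text{and}\qquad S_w\geq V'N_w.
\end{equation}

Fix $n\geq1$ and write
\[
u=\psi_{n-1},\quad v=\psi_n,\quad \delta=\Delta_{n-1},\quad \bar E=\tfrac12(E_{n-1}+E_n),\quad Q=V-\bar E.
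\]
Thus $u''=(Q+\frac\delta2)u$ and $v''=(Q-\frac\delta2)v$. The Wronskian $J=uv'-u'v$ is even, and
\begin{equation}\label{J_def}
J'=-\delta uv,\qquad J(x)=\delta\int_x^\infty uv\,dt.
\end{equation}
We also put $T(x)=\int_x^\infty J\,dt$. Part (i) of the next lemma is well known from the theory of Darboux
transformations \cite{Adler}.

\begin{lemma}\label{J_lemma}
\begin{enumerate}
\item[(i)] $J>0$ on $\R$.
\item[(ii)] For large $x$ we have $T\leq J\leq\delta uv$, and $J(t)\leq J(x)e^{x-t}$ for $t\geq x$. Moreover, $v/u$ is
eventually increasing and is $O(e^{\delta x})$.
\item[(iii)] $(v^2/J)'>0$ to the right of the largest zero of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The zeros of $u$ and $v$ strictly interlace. At the $j$th zero of $v$ from the right, both $u$ and $v'$ have the
sign $(-1)^{j-1}$. At the $j$th zero of $u$ from the right, both $u'$ and $-v$ have that sign. So $J>0$ at each of
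its critical points. Since $J(\pm\infty)=0$, it follows that $J>0$.

(ii) By \eqref{S_ineq}, $u'\leq-u$ and $v'\leq-v$ for large $x$. Then \eqref{J_def} gives $J\leq\delta uv=-J'$, which
implies the bounds on $J(t)$ and $T$. Also $(\log(v/u))'=J/(uv)\in(0,\delta]$.

(iii) On this interval $(v^2/J)'=2v^2\Pi/J^2$, where $\Pi=Jv'/v+\frac\delta2uv$. We have
$\Pi'=-(S_v/v^2+\frac\delta2)J<0$, and $\Pi(+\infty)=0$ by (ii). Hence $\Pi>0$.
\end{proof}

Next we introduce
\begin{gather*}
A=u'^2-Qu^2=S_u+\tfrac\delta2u^2,\qquad B=v'^2-Qv^2=S_v-\tfrac\delta2v^2,\\
P=u'v'-Quv,\qquad M=V'J-\delta P,
\end{gather*}
together with the quotients
\[
a=\frac AJ>0,\qquad b=\frac BJ,\qquad c=\frac PJ,\qquad \beta=\frac MJ=V'-\delta c.
\]
One of $u,v$ is even and the other is odd. Therefore
\begin{equation}\label{origin}
c(0)=0,\qquad \beta(0)=V'(0).
\end{equation}

\begin{lemma}\label{id_lemma}
We have
\begin{gather}
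u'=cu-av,\qquad v'=bu-cv,\qquad J=av^2+bu^2-2cuv,\label{algebra}\\
M'=\left(V''-\tfrac12\delta^2\right)J,\label{M_der}\\
a'=-\frac{\beta u^2}{J},\qquad b'=-\frac{\beta v^2}{J},\qquad c'=\frac\delta2-\frac{\beta uv}{J}.\label{abc_der}
\end{gather}
Moreover, $\beta$ has at most polynomial growth.
\end{lemma}
\begin{proof}
The definitions give $Pu-Av=u'J$ and $Bu-Pv=v'J$, and hence \eqref{algebra}. The differential equations give
\begin{equation}\label{ABP_der}
A'=\delta uu'-V'u^2,\qquad B'=-\delta vv'-V'v^2,\qquad P'=\tfrac\delta2J-V'uv.
\end{equation}
The last of these yields \eqref{M_der}. Further,
\[
Ja'=A'+\delta auv=\delta u(u'+av)-V'u^2=(\delta c-V')u^2=-\beta u^2.
\]
In the same way $Jb'=\delta v(bu-v')-V'v^2=-\beta v^2$ and $Jc'=P'+\delta cuv=\frac\delta2J-\beta uv$. Finally, $M$ is
negligible, so
\begin{equation}\label{M_int}
M(x)=\int_x^\infty\left(\tfrac12\delta^2-V''\right)J\,dt.
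\end{equation}
The bound on $\beta$ now follows from Lemma \ref{J_lemma}(ii).
\end{proof}

The shape of the force enters through the sign of $M$.

\begin{lemma}\label{sign_lemma}
\begin{enumerate}
\item[(i)] If $V$ is a soft spring, then $\mu=M/T$ is nondecreasing and $0\leq\mu\leq\frac12\delta^2$. In particular,
$\beta$ is nonnegative and bounded. If $\mu\equiv0$, then $V$ is harmonic.
\item[(ii)] If $V=x^4+\kappa x^2$, then $M<0$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $r=\frac12\delta^2-V''$ is nondecreasing. By \eqref{M_int}, $\mu(x)$ is its average over
$[x,\infty)$ with weight $J$. So $r\leq\mu\leq\frac12\delta^2$ and $\mu'=(\mu-r)J/T\geq0$. By \eqref{origin},
$\mu(0)\geq0$. The function $\beta=\mu T/J$ is bounded by Lemma \ref{J_lemma}(ii). If $\mu\equiv0$, then
$V''=\frac12\delta^2$ by \eqref{M_der} and $V'(0)=0$ by \eqref{origin}.

(ii) Here $M(0)=M(+\infty)=0$ and $V''$ is strictly increasing. By \eqref{M_der}, $M$ first strictly decreases and
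then strictly increases.
\end{proof}

\section{\bf The difference of two consecutive gaps}\label{diff}

We now apply Section \ref{wronsk} also to the pair $(\psi_n,\psi_{n+1})$, and mark the resulting quantities by a
tilde. The function $v=\psi_n$ is the lower member of this pair, so
\[
\tilde\delta=\Delta_n,\qquad \tilde A=S_v+\tfrac12\tilde\delta v^2>0.
\]

\begin{theorem}\label{formula}
Let
\[
\omega(x)=\exp\int_0^x\frac{(\beta+\tilde\beta)v^2}{\tilde A}\,dt.
\]
Then $\omega$ has at most exponential growth, and
\begin{equation}\label{gap_formula}
(\Delta_{n-1}-\Delta_n)\int_0^\infty\omega\tilde A\,dx=\int_0^\infty\omega M\left(\frac{v^2}{J}\right)'dx.
\end{equation}
\end{theorem}
\begin{proof}
We have $v^2/\tilde A\leq2/\tilde\delta$, and $\beta+\tilde\beta$ is bounded above by Lemma \ref{sign_lemma}. This proves
the first claim.

Put $\rho=V''-\frac12\delta^2$, $\tilde\rho=V''-\frac12\tilde\delta^2$ and $\sigma=\frac12(\delta+\tilde\delta)$. We
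differentiate the products $\tilde A\tilde\beta=\tilde a\tilde M$, $B\beta=bM$ and $v^2\beta=(v^2/J)M$ by Lemma
\ref{id_lemma}:
\[
(\tilde A\tilde\beta)'=\tilde\rho\tilde A-\tilde\beta^2v^2,\qquad
(B\beta)'=\rho B-\beta^2v^2,\qquad
(v^2\beta)'=\rho v^2+M(v^2/J)'.
\]
Now $\tilde A=B+\sigma v^2$ and $\tilde\rho-\rho=\sigma(\delta-\tilde\delta)$. So $Z=\tilde A(\tilde\beta-\beta)$ satisfies
\[
Z'+\frac{(\beta+\tilde\beta)v^2}{\tilde A}\,Z=\sigma(\delta-\tilde\delta)\tilde A-\sigma M(v^2/J)'.
\]
By \eqref{origin}, $Z(0)=0$. Also $Z$ is negligible, since $\tilde A$ is. Multiplying by $\omega$ and integrating, we
obtain \eqref{gap_formula}.
\end{proof}

\section{\bf Tail inequalities for soft springs}\label{tails}

Throughout this section $V$ is a soft spring. The factor $(v^2/J)'$ in \eqref{gap_formula} changes sign at every zero
of $v$, and we will deal with it by an integration by parts. For $w=u$ and $w=v$, define
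\begin{equation}\label{G_def}
G_w=N_w-\frac{Tw^2}{J},\qquad\text{so that}\qquad G_w'=-T\left(\frac{w^2}{J}\right)'.
\end{equation}
Both functions are negligible by Lemma \ref{J_lemma}(ii). The goal of this section is the following inequality.

\begin{theorem}\label{tail}
$G_v\geq0$ on $[0,\infty)$.
\end{theorem}

The proof uses the auxiliary functions
\begin{alignat*}{2}
\xi&=uN_v-\frac{vJ}{\delta},&\qquad e_1&=aN_v-\frac P\delta-\frac{uv}2-T,\\
\zeta&=vN_u-\frac{uJ}{\delta},&\qquad e_2&=bN_u-\frac P\delta+\frac{uv}2-T.
\end{alignat*}
As \eqref{e_der} below shows, $e_1$ and $e_2$ vanish identically when $V$ is harmonic. By \eqref{J_def},
\begin{equation}\label{gram}
u\xi+v\zeta=u^2N_v+v^2N_u-\frac{2uvJ}{\delta}=\int_x^\infty\bigl(u(x)v(t)-v(x)u(t)\bigr)^2dt\geq0.
\end{equation}

\begin{lemma}\label{e_lemma}
The functions $e_1,e_2$ are negligible, and
\begin{equation}\label{e_der}
e_1'=-\frac{\beta u\xi}{J},\qquad e_2'=-\frac{\beta v\zeta}{J},\qquad e_1+e_2\geq0.
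\end{equation}
\end{lemma}
\begin{proof}
Since $\beta\geq0$, the functions $a$ and $b$ are nonincreasing. So $0<a\leq a(0)$, and $e_1$ is negligible. Also
$-\frac\delta2v^2/J\leq b\leq b(0)$. For large $x$ the quotient $u/v$ is decreasing, which gives
$N_u\leq(u/v)J/\delta$, that is, $v^2N_u/J\leq uv/\delta$. Hence $e_2$ is negligible.

By \eqref{algebra}, $(uv)'=bu^2-av^2$. Using \eqref{algebra}, \eqref{abc_der} and \eqref{ABP_der}, we find
\[
e_1'-a'N_v=e_2'-b'N_u=\frac{V'uv}{\delta}+\frac{J-av^2-bu^2}{2}=\frac{\beta uv}{\delta}.
\]
This proves the two formulas. By \eqref{gram}, $e_1+e_2$ is nonincreasing, and its limit is $0$.
\end{proof}

\begin{lemma}\label{compare}
At every point of $[0,\infty)$ where $u\xi\leq0$, we have
\[
JG_u\geq-u^2e_1\qquad\text{and}\qquad JG_v\geq v^2e_1.
\]
\end{lemma}
\begin{proof}
We first show that $c\geq0$. By \eqref{algebra}, \eqref{S_ineq} and \eqref{gram},
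\[
J^2+2Puv=Av^2+Bu^2=S_uv^2+S_vu^2\geq V'(N_uv^2+N_vu^2)\geq\frac{2V'uvJ}{\delta}.
\]
This says that $\frac\delta2J^2\geq Muv$, so $c'\geq0$ by \eqref{abc_der}. Since $c(0)=0$, we get $c\geq0$.

Next, $\delta c=V'-\beta\leq V'$. So \eqref{S_ineq} shows that $R_w=S_w-\delta cN_w\geq0$ for $w=u,v$.

The identity $J^2=Av^2+Bu^2-2Puv$ now gives
\begin{align*}
J(JG_u-u^2e_2)&=N_u(Av^2-2Puv)+\frac{u^2PJ}{\delta}-\frac{u^3vJ}{2}\\
&=\delta c\,\zeta^2+R_uN_uv^2+\tfrac\delta2u^2\,v\zeta,\\
J(JG_v-v^2e_1)&=N_v(Bu^2-2Puv)+\frac{v^2PJ}{\delta}+\frac{uv^3J}{2}\\
&=\delta c\,\xi^2+R_vN_vu^2-\tfrac\delta2v^2\,u\xi.
\end{align*}
If $u\xi\leq0$, then $v\zeta\geq0$ by \eqref{gram}, and both expressions are nonnegative. It remains to use
$e_2\geq-e_1$.
\end{proof}

\begin{lemma}\label{e1_lemma}
$e_1\geq0$ on $[0,\infty)$.
\end{lemma}
\begin{proof}
{\it Step 1: a differential inequality.} By \eqref{algebra} and the definition of $e_1$,
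\[
\left(\frac{u^2}{J}\right)'=\frac{2\delta u}{J^2}\left[u\left(\frac P\delta+\frac{uv}{2}\right)-\frac{avJ}{\delta}\right]
=\frac{2\delta}{J^2}\left[a\,u\xi-u^2(T+e_1)\right].
\]
Multiply by $M=\mu T=\beta J$. By \eqref{G_def}, \eqref{e_der} and \eqref{abc_der}, the result is
\[
-\mu G_u'=2\delta\left[-ae_1'+a'(T+e_1)\right].
\]
Put $h=e_1/a$ and $q=\mu/(2\delta a^2)$. Since $a'\leq0$, we obtain
\begin{equation}\label{h_ineq}
h'=qG_u'+\frac{a'T}{a^2}\leq qG_u'.
\end{equation}
By Lemma \ref{sign_lemma}(i), $q$ is nonnegative and nondecreasing. For large $x$, Lemma \ref{J_lemma}(ii) gives
\[
\frac1a\leq\frac{2J}{\delta u^2}\leq\frac{2v}{u}=O(e^{\delta x}).
\]
So $h$ and $qG_u$ are negligible.

{\it Step 2: a negative minimum.} Suppose that $h$ takes a negative value. Since $h(+\infty)=0$, there is a largest
point $x_0\in[0,\infty)$ at which $h$ attains its minimum, and $e_1(x_0)<0$.

If $u\xi>0$ at $x_0$, then $e_1'\leq0$ and $e_1<0$ on an interval to the right of $x_0$. There
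$h'=e_1'/a+e_1(1/a)'\leq0$, contrary to the choice of $x_0$. Therefore $u\xi\leq0$ at $x_0$. It follows that
$G_u(x_0)>0$. Indeed, this is a consequence of Lemma \ref{compare} if $u(x_0)\neq0$, and otherwise
$G_u(x_0)=N_u(x_0)$.

{\it Step 3: the contradiction.} Let $x_1$ be the first zero of $G_u$ to the right of $x_0$, and let $x_1=+\infty$ if
there is none. Integrating \eqref{h_ineq} by parts gives
\[
h(x_1)-h(x_0)\leq-q(x_0)G_u(x_0)-\int_{x_0}^{x_1}q'G_u\,dx\leq0.
\]
If $x_1$ is finite, this contradicts the choice of $x_0$. If $x_1=+\infty$, it contradicts $h(x_0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Suppose that $G_v$ takes a negative value. Then it has a negative minimum at some $x_0\in[0,\infty)$, and
$v(x_0)\neq0$. We have $(v^2/J)'(x_0)=0$. This follows from \eqref{G_def} if $x_0>0$, and from the evenness of $v^2/J$
if $x_0=0$. Thus, at $x_0$,
\[
0=v'J+\tfrac\delta2uv^2=Bu-Pv+\tfrac\delta2uv^2=S_vu-Pv.
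\]
Substituting $u=Pv/S_v$ and using $c\geq0$ and $R_v\geq0$ from the proof of Lemma \ref{compare}, we get
\[
u\xi=\frac{Pv^2}{S_v}\left(\frac{PN_v}{S_v}-\frac J\delta\right)=-\frac{cJ^2v^2R_v}{\delta S_v^2}\leq0.
\]
Lemmas \ref{compare} and \ref{e1_lemma} now give $G_v(x_0)\geq0$, a contradiction.
\end{proof}

\section{\bf Proof of Theorem \ref{soft}}\label{pf_soft}

Let $n\geq1$. By \eqref{G_def}, $M(v^2/J)'=-\mu G_v'$. Since $\omega\mu G_v$ is negligible, an integration by parts in
\eqref{gap_formula} yields
\begin{equation}\label{positive}
(\Delta_{n-1}-\Delta_n)\int_0^\infty\omega\tilde A\,dx=\mu(0)G_v(0)+\int_0^\infty(\omega\mu)'G_v\,dx.
\end{equation}
By Lemma \ref{sign_lemma}(i), applied to both pairs of eigenfunctions, $\omega$ and $\mu$ are nonnegative and
nondecreasing. So Theorem \ref{tail} shows that the first term and the integrand on the right are nonnegative.

Since $V$ is not harmonic, $\mu>0$ for large $x$. There $\beta>0$ and $\omega'>0$, and hence $(\omega\mu)'>0$. Also
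$G_v>0$ for large $x$, because $G_v$ strictly decreases to $0$ by Lemma \ref{J_lemma}(iii). The right-hand side of
\eqref{positive} is therefore positive, and $\Delta_{n-1}>\Delta_n$. \qed

\section{\bf Proof of Theorem \ref{hard}}\label{pf_hard}

We insert a short flat piece at the bottom of the harmonic well:
\[
V_\varepsilon(x)=\bigl(\max\{|x|-\varepsilon,0\}\bigr)^2,\qquad \varepsilon>0.
\]
This is a hard spring. Since $|V_\varepsilon-x^2|\leq\varepsilon(1+x^2)$, the min-max principle shows that
$E_k\to2k+1$ as $\varepsilon\to0$, for each $k$.

The solution of $-y''+s^2y=Ey$ that decays at $+\infty$ is the parabolic cylinder function $U(-E/2,\sqrt2\,s)$. By
\cite[\S12.2(ii)]{DLMF}, it satisfies $y'(0)/y(0)=-2\Gamma(\frac{3-E}4)/\Gamma(\frac{1-E}4)$. The reflection formula
turns this into
\begin{equation}\label{weyl}
\frac{y'(0)}{y(0)}=-\gamma(E)\cot\frac{\pi(E+1)}{4},\qquad
\gamma(E)=\frac{2\,\Gamma\left(\frac{E+3}{4}\right)}{\Gamma\left(\frac{E+1}{4}\right)}.
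\end{equation}
For $E>0$ we have
\begin{equation}\label{gamma_prop}
\gamma(E)\gamma(E+2)=E+1\qquad\text{and}\qquad\gamma'(E)>0,
\end{equation}
the latter because $\Gamma'/\Gamma$ is strictly increasing.

On $[-\varepsilon,\varepsilon]$ an eigenfunction is a multiple of $\cos(\sqrt Ex)$ or of $\sin(\sqrt Ex)$. Write
$E_k=2k+1+d_k$ and match logarithmic derivatives at $x=\varepsilon$ by means of \eqref{weyl}. This gives
\[
\tan\frac{\pi d_k}{4}=
\begin{cases}
-\sqrt{E_k}\,\tan(\varepsilon\sqrt{E_k})/\gamma(E_k)&\text{if $k$ is even},\\
-\gamma(E_k)\tan(\varepsilon\sqrt{E_k})/\sqrt{E_k}&\text{if $k$ is odd}.
\end{cases}
\]
In particular, $d_k=O(\varepsilon)$.

Let $n\geq2$ be even, and put $e=2n+1$ and $g_j(E)=(E+j)/\gamma(E)$. By \eqref{gamma_prop}, the three equations for
$k=n+j$, $j=-1,0,1$, take the common form
\[
d_{n+j}=-\frac{4\varepsilon}{\pi}\,g_j(e+d_{n+j})+O(\varepsilon^3).
\]
Hence
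\[
d_{n+j}=-\frac{4\varepsilon}{\pi}\,g_j(e)+\frac{8\varepsilon^2}{\pi^2}\,(g_j^2)'(e)+O(\varepsilon^3).
\]
Now $g_1-2g_0+g_{-1}=0$, whereas $g_1^2-2g_0^2+g_{-1}^2=2/\gamma^2$. So the first order terms cancel in the second
difference, and
\begin{equation}\label{second_order}
\Delta_n-\Delta_{n-1}=-\frac{32\,\gamma'(e)}{\pi^2\gamma(e)^3}\,\varepsilon^2+O(\varepsilon^3).
\end{equation}
For example, $\Delta_2-\Delta_1=-\frac{2\log2-1}{2\pi}\varepsilon^2+O(\varepsilon^3)$. By \eqref{gamma_prop} we can fix
$\varepsilon>0$ so that \eqref{second_order} is negative for all even $n$ with $2\leq n\leq n_0$.

Finally, let $V=V_\varepsilon*p_\tau$, where $p_\tau$ is the centered Gaussian density of variance $\tau$. Then $V$ is
even and real analytic, $V''>0$, and
\[
V'''(x)=2p_\tau(x-\varepsilon)-2p_\tau(x+\varepsilon)>0\qquad\text{for }x>0.
\]
Since $0\leq V_\varepsilon''\leq2$, we have $0\leq V-V_\varepsilon\leq\tau$. So each eigenvalue moves by at most $\tau$, and
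the finitely many strict inequalities persist for small $\tau$. \qed

\section{\bf Proof of Theorem \ref{quartic}}\label{pf_quartic}

By scaling we may assume that $V=x^4+\kappa x^2$ with $\kappa\geq0$. We will show that the length of a gap determines
its position so accurately that two neighboring gaps cannot be equal.

For $X>0$ put
\[
Y=\sqrt{X^2+\kappa},\qquad E^*=V(X)=X^2Y^2.
\]
The classical angular frequency at the energy $E^*$ is
\[
\Omega(X)=\pi\left(\int_0^{\pi/2}\frac{d\alpha}{\sqrt{Y^2+X^2\cos^2\alpha}}\right)^{-1}.
\]
It increases strictly from $2\sqrt\kappa$ to $\infty$ as $X$ runs over $(0,\infty)$. By Gauss's formula, $\Omega/2$ is
the arithmetic-geometric mean of $Y$ and $\sqrt{X^2+Y^2}$. It therefore lies between their geometric and quadratic
means:
\begin{equation}\label{agm}
\Omega\geq2(Y^4+E^*)^{1/4},\qquad \Omega^2\leq4Y^2+2X^2.
\end{equation}

\begin{lemma}\label{locate}
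Let $\delta$ be the length and $\bar E$ the midpoint of any gap. There is a unique $X>0$ with $\Omega(X)=\delta$, and
for this $X$,
\[
-\frac{11}{2Y^2}\leq\bar E-E^*\leq\frac{7}{2Y^2}.
\]
\end{lemma}
\begin{proof}
{\it Step 1: a sum rule.} In the notation of Section \ref{wronsk}, $(uv)''=4Quv+2P$. Together with \eqref{J_def} and
\eqref{ABP_der} this gives
\[
J''''-4QJ''-2V'J'+\delta^2J=0\quad\text{on }\R,
\]
a form of the classical fourth order equation for a product of two solutions. Let $\langle\cdot\rangle$ denote the
average over $\R$ with the positive weight $J$. If $p$ is smooth and bounded together with its derivatives,
integration by parts yields the hypervirial relation
\begin{equation}\label{sum_rule}
\left\langle p''''-4Qp''-6V'p'+(\delta^2-2V'')p\right\rangle=0.
\end{equation}
For $p=1$ it reads $\delta^2=4\kappa+24\langle x^2\rangle$. So $\delta>2\sqrt\kappa$, and $X$ exists and is unique. By
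\eqref{agm},
\begin{equation}\label{moment}
\langle x^2\rangle\leq\tfrac14X^2\leq\tfrac14Y^2.
\end{equation}

{\it Step 2: the test function.} We use a kernel identity of the type familiar from the integral equations for
Lam\'e functions \cite[Ch.~23]{WW}. For $0\leq\alpha<\frac\pi2$ let
\begin{equation}\label{theta_def}
\eta=\frac{Y}{\cos\alpha},\qquad \vartheta=\frac\delta2\int_0^\alpha\frac{dt}{\sqrt{Y^2+X^2\cos^2t}}.
\end{equation}
Since $\Omega(X)=\delta$, the map $\alpha\mapsto\vartheta$ extends to a smooth increasing convex bijection of
$[0,\frac\pi2]$. Put
\[
f(x)=E^*-V(x),\qquad g(\eta)=\eta^4-\kappa\eta^2-E^*=(\eta^2+X^2)(\eta^2-Y^2).
\]
Then $d\eta/d\vartheta=\frac2\delta\sqrt{g(\eta)}$. For $K=\arctan(x/\eta)$ we compute
\[
fK_{xx}+\tfrac12f'K_x-gK_{\eta\eta}-\tfrac12g'K_\eta
=-\frac{2x\eta(f+g)}{(x^2+\eta^2)^2}+\frac{\eta f'+xg'}{2(x^2+\eta^2)}=0,
\]
because $f+g=(x^2+\eta^2)(\eta^2-x^2-\kappa)$ and $\eta f'+xg'=4x\eta(\eta^2-x^2-\kappa)$. In other words,
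\[
4fK_{xx}+2f'K_x=\delta^2K_{\vartheta\vartheta}.
\]
The function $K=\arctan(x\cos\alpha/Y)$ is smooth for $0\leq\vartheta\leq\frac\pi2$, with $K_\vartheta=0$ at $\vartheta=0$
and $K=0$ at $\vartheta=\frac\pi2$. Two integrations by parts show that
$\Lambda(x)=\int_0^{\pi/2}K\cos\vartheta\,d\vartheta$ solves $4f\Lambda''+2f'\Lambda'+\delta^2\Lambda=0$. Its derivative
\[
p(x)=\Lambda'(x)=\frac1Y\int_0^{\pi/2}\frac{\cos\alpha\cos\vartheta}{1+z}\,d\vartheta,\qquad z=\frac{x^2\cos^2\alpha}{Y^2},
\]
therefore solves $4(E^*-V)p''-6V'p'+(\delta^2-2V'')p=0$. For this $p$, \eqref{sum_rule} reduces to
\begin{equation}\label{reduced}
\langle p''''\rangle+4(\bar E-E^*)\langle p''\rangle=0.
\end{equation}

{\it Step 3: estimates.} Let $d\nu=\cos^3\alpha\cos\vartheta\,d\vartheta$ and
\begin{equation}\label{phi_def}
\phi(z)=\frac{1-3z}{(1+z)^3},\qquad \chi(z)=\frac{1-10z+5z^2}{(1+z)^5}.
\end{equation}
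Differentiation under the integral sign gives
\[
p''=-\frac{2}{Y^3}\int\phi(z)\,d\nu,\qquad p''''=\frac{24}{Y^5}\int\chi(z)\cos^2\alpha\,d\nu.
\]
Let $\Ex$ denote the average over $(x,\alpha)$ with respect to the product measure $J\,dx\,d\nu$. Then
\eqref{reduced} becomes
\begin{equation}\label{ratio}
(\bar E-E^*)\,\Ex[\phi]=\frac{3}{Y^2}\,\Ex[\chi\cos^2\alpha].
\end{equation}
By \eqref{moment} and Lemma \ref{A2},
\[
\langle z\rangle\leq\tfrac14\ \text{ for each }\alpha,\qquad \Ex[\cos^2\alpha]\leq\tfrac67,\qquad \Ex[z]\leq\tfrac3{14}.
\]
The first inequality of Lemma \ref{A1} now shows that $\langle\phi\rangle>0$ for each $\alpha$, and that
$\Ex[\phi]\geq\frac{25}{126}$. The other two then give
\[
-\frac{27}{64}\cdot\frac67\leq\Ex[\chi\cos^2\alpha]\leq\Ex[\phi]+\frac{3}{98}.
\]
Consequently
\[
-\frac{11}{6}<-\frac{729}{400}\leq\frac{\Ex[\chi\cos^2\alpha]}{\Ex[\phi]}\leq\frac{202}{175}<\frac76,
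\]
and the lemma follows from \eqref{ratio}.
\end{proof}

We now prove by induction on $n\geq1$ that $\Delta_n>\Delta_{n-1}$ for every $\kappa\geq0$.

For $n=1$ the only zero of $v=\psi_1$ is $x=0$. By Lemmas \ref{J_lemma}(iii) and \ref{sign_lemma}(ii), the right-hand
side of \eqref{gap_formula} is negative. So $\Delta_1>\Delta_0$, which is the strict form of \eqref{EMN_ineq}.

Let $n\geq2$, and assume the claim for all smaller indices. The eigenvalues are continuous in $\kappa\geq0$, and first
order perturbation theory \cite{Simon} gives, for each fixed $k$,
\[
E_k=(2k+1)\sqrt\kappa+\frac{3(2k^2+2k+1)}{4\kappa}+O(\kappa^{-5/2})\qquad\text{as }\kappa\to\infty.
\]
Thus $\Delta_n>\Delta_{n-1}$ for large $\kappa$. If the claim fails, there is a $\kappa\geq0$ for which
$\Delta_n=\Delta_{n-1}=\delta$. The two gaps then have the same $X$ in Lemma \ref{locate}, and their midpoints differ by
$\delta$. Writing $s=Y^2$, we conclude that
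\begin{equation}\label{nine}
\delta s\leq9.
\end{equation}

Since $V\geq4x^2-4$, comparison with a harmonic oscillator gives $E_k\geq4k-2$. So the midpoint of the upper gap is at
least $4n\geq8$, and Lemma \ref{locate} yields
\[
s^2\geq E^*\geq8-\frac{7}{2s}.
\]
The polynomial $s^3-8s+\frac72$ is convex for $s>0$ and negative at $s=\frac12$ and at $s=\frac52$. Hence only two cases
remain.

{\it Case 1: $s>\frac52$.} Here $s^2\geq E^*>6$. By \eqref{agm}, $\delta s>5\cdot12^{1/4}>9$, contrary to \eqref{nine}.

{\it Case 2: $s<\frac12$.} Here $\kappa<\frac12$, and $\delta^2\leq6s<3$ by \eqref{agm}. The inequality
$V\geq\frac94x^2-\frac{81}{64}$ gives $E_1\geq\frac92-\frac{81}{64}>3$. The trial function $e^{-3x^2/4}$ gives
$E_0\leq\frac{13}{12}+\frac\kappa3<\frac54$. By the induction hypothesis, $\delta\geq\Delta_0>\frac74>\sqrt3$, which is
again a contradiction.

This completes the induction. \qed

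\appendix
\section{\bf Estimates used in Lemma \ref{locate}}

\begin{lemma}\label{A1}
For $z\geq0$, the functions in \eqref{phi_def} satisfy
\[
\phi(z)\geq\frac{25}{108}(3-10z),\qquad \chi(z)\geq-\frac{27}{64},\qquad \chi(z)\leq\phi(z)+\frac z7.
\]
\end{lemma}
\begin{proof}
Let $t=1/(1+z)\in(0,1]$. Then $\phi=4t^3-3t^2$ and $\chi=16t^5-20t^4+5t^3$.

Since $d^2\phi/dz^2=6t^4(8t-3)$, the function $\phi$ is convex for $0\leq z\leq\frac53$. The line in the first
inequality is its tangent at $z=\frac15$. For $z\geq\frac53$ this line lies below $-\frac14$, the minimum of $\phi$.

Next, $d\chi/dt=5t^2(4t-1)(4t-3)$. So the minimum of $\chi$ is attained at $t=\frac34$, and equals $-\frac{27}{64}$.

Finally, $\chi-\phi=z\,t^3(3+4t-16t^2)$. The polynomial $t^3(3+4t-16t^2)$ has derivative $t^2(9-20t)(1+4t)$. Its
maximum on $[0,1]$ is therefore $\left(\frac9{20}\right)^3\cdot\frac{39}{25}<\frac17$.
\end{proof}

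\begin{lemma}\label{A2}
Let $\vartheta(\alpha)$ be given by \eqref{theta_def}, with $\Omega(X)=\delta$. Then
\[
I=\int_0^{\pi/2}\left(\sin^2\alpha-\tfrac17\right)\cos^3\alpha\,\cos\vartheta(\alpha)\,\vartheta'(\alpha)\,d\alpha>0.
\]
Equivalently, the average of $\cos^2\alpha$ with respect to $\nu$ is less than $\frac67$.
\end{lemma}
\begin{proof}
The function $\vartheta$ is convex and fixes $0$ and $\frac\pi2$. So $\vartheta'$ is increasing and
$\cos\alpha\leq\cos\vartheta\leq1$. Let $\alpha_0\in(0,\frac\pi2)$ satisfy $\sin^2\alpha_0=\frac17$. We use
$\vartheta'\cos\vartheta\leq\vartheta'(\alpha_0)$ for $\alpha\leq\alpha_0$, and
$\vartheta'\cos\vartheta\geq\vartheta'(\alpha_0)\cos\alpha$ for $\alpha\geq\alpha_0$. Since $1-\cos\alpha\leq\sin^2\alpha$,
this gives
\begin{align*}
\frac{I}{\vartheta'(\alpha_0)}
&\geq\int_0^{\pi/2}\left(\sin^2\alpha-\tfrac17\right)\cos^4\alpha\,d\alpha
-\frac17\int_0^{\alpha_0}\sin^2\alpha\cos\alpha\,d\alpha\\
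&=\frac{\pi}{224}-\frac{1}{147\sqrt7}>0.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler} V.~E. Adler, {\it A modification of Crum's method}, Theoret. and Math. Phys. {\bf 101} (1994),
1381--1386.

\bibitem{AC} B. Andrews and J. Clutterbuck, {\it Proof of the fundamental gap conjecture}, J. Amer. Math. Soc.
{\bf 24} (2011), 899--916.

\bibitem{EMN} R.~S. Ellis, J.~L. Monroe and C.~M. Newman, {\it The GHS and other correlation inequalities for a class
of even ferromagnets}, Comm. Math. Phys. {\bf 46} (1976), 167--182.

\bibitem{EN} R.~S. Ellis and C.~M. Newman, {\it Quantum mechanical soft springs and reverse correlation
inequalities}, J. Math. Phys. {\bf 17} (1976), 1682--1683.

\bibitem{HR} B. Helffer and D. Robert, {\it Asymptotique des niveaux d'\'energie pour des hamiltoniens \`a un degr\'e de
libert\'e}, Duke Math. J. {\bf 49} (1982), 853--868.

\bibitem{Lavine} R. Lavine, {\it The eigenvalue gap for one-dimensional convex potentials}, Proc. Amer. Math. Soc.
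{\bf 121} (1994), 815--821.

\bibitem{Martin} A. Martin, {\it The status of the heavy quark systems}, arXiv:0705.2353.

\bibitem{DLMF} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark (eds.), {\it NIST Handbook of Mathematical
Functions}, Cambridge University Press, 2010.

\bibitem{Simon} B. Simon, {\it Coupling constant analyticity for the anharmonic oscillator}, Ann. Physics {\bf 58}
(1970), 76--136.

\bibitem{Tit} E.~C. Titchmarsh, {\it Eigenfunction Expansions Associated with Second-Order Differential Equations},
Part I, 2nd ed., Clarendon Press, Oxford, 1962.

\bibitem{WW} E.~T. Whittaker and G.~N. Watson, {\it A Course of Modern Analysis}, 4th ed., Cambridge University Press,
1927.

\end{thebibliography}
\end{document}
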